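\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ai}{A_\infty}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\ux}{\underline{x}}
\newcommand{\pie}{\pi_1^{\text{\rm\'et}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}

\begin{document}

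\title{A short proof of the perfectoid signature bounds for local fundamental groups and class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Lee, Ma, Schwede and Tucker bounded the local \'etale fundamental group and the torsion of the class group of a mixed characteristic singularity by the reciprocal of its perfectoid signature. They deduced that both groups are finite for BCM-regular singularities. We give a short proof. The main step is that base change along the perfectoidization of a finite map multiplies normalized length by the generic rank. We obtain this from almost purity by splitting the map over a Galois extension and counting embeddings. We also reprove their characterizations of regular and BCM-regular rings.
\end{abstract}
\maketitle

\section{Introduction}

For a local ring of characteristic $p>0$, the Hilbert--Kunz multiplicity \cite{Mon} and the $F$-signature \cite{HL} measure how far Frobenius is from being flat. The $F$-signature is positive exactly for strongly $F$-regular rings \cite{AL}. After Xu proved that klt singularities have finite local \'etale fundamental group \cite{Xu}, Carvajal-Rojas, Schwede and Tucker bounded this group in characteristic $p$ by the reciprocal of the $F$-signature \cite{CRST}. Their argument combines three properties: the signature is at most $1$, it is positive, and a quasi-\'etale cover multiplies it by the degree. The same number bounds the torsion of the class group \cite{CR,Pol,Mar}.

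Cai, Lee, Ma, Schwede and Tucker carried this theory to mixed characteristic in \cite{CLMST}. Let $(R,\m,k)$ be a Noetherian complete local domain of mixed characteristic $(0,p)$, with $k$ perfect. Any system of parameters $\ux=p,x_2,\dots,x_d$ makes $R$ finite over $A=W(k)[[x_2,\dots,x_d]]$. Let $\Ai$ be the $p$-adic completion of $A[p^{1/p^\infty},x_2^{1/p^\infty},\dots,x_d^{1/p^\infty}]$, and put
\[
T_R=(R\otimes_A\Ai)_\perfd,\qquad
I_\infty=\{z\in T_R \mid R\xrightarrow{1\mapsto z}T_R\text{ does not split}\}.
\]
The ring $T_R$ is written $R^{\Ai}_\perfd$ in \cite{CLMST}. With $\lambda$ denoting Faltings' normalized length over $\Ai$, the \emph{perfectoid signature} and the \emph{perfectoid Hilbert--Kunz multiplicity} are
\[
s(R)=\lambda(T_R/I_\infty),\qquad e(R)=\lambda(T_R/\m T_R).
\]
We fix an arbitrary $\ux$ and omit it from the notation. Our goal is a simpler proof of Theorem D below, the main application in \cite{CLMST}. We also prove in full the three theorems on which it rests.

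\begin{thmA}[Proposition \ref{prop.bound}, Theorem \ref{thm.regular}, cf.\ {\cite[Theorems A and E]{CLMST}}]
We have $0\le s(R)\le 1\le e(R)$. Each of the equalities $s(R)=1$ and $e(R)=1$ holds exactly when $R$ is regular.
\end{thmA}

\begin{thmB}[Propositions \ref{prop.positive} and \ref{prop.converse}, cf.\ {\cite[Theorem B]{CLMST}}]
If some pair $(R,\Delta)$ is BCM-regular, then $s(R)>0$. If $s(R)>0$ and $0\ne g\in R^+$, then there is an $n$ such that $R\xrightarrow{1\mapsto g^{1/p^n}}B$ splits for all perfectoid big Cohen--Macaulay $R^+$-algebras $B$. In particular $R$ is then weakly BCM-regular.
\end{thmB}

The definitions of $s$ and $e$ make sense for any local, reduced, torsion-free finite $R$-algebra. We state the transformation rule in this generality.

\begin{thmC}[Section \ref{sec.transformation}, cf.\ {\cite[Theorem C]{CLMST}}]
Let $(S,\n)$ be a local, reduced, torsion-free finite $R$-algebra of generic rank $r$ such that $R\to S$ splits. Assume that the $S$-module $\Hom_R(S,R)$ has a generator $\Phi$ with $\Phi(\n)\subseteq\m$; the trace is one if $R\subseteq S$ is a quasi-\'etale extension of normal domains. Then
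\[
[S/\n:k]\cdot s(S)=r\cdot s(R).
\]
\end{thmC}

\begin{thmD}[Section \ref{sec.applications}, cf.\ {\cite[Theorem D]{CLMST}}]
Assume $s(R)>0$, as is the case if some pair $(R,\Delta)$ is BCM-regular. Then $R$ is normal and
\[
|\Cl(R)_{\mathrm{tors}}|\le 1/s(R).
\]
Suppose also that $k$ is algebraically closed. Let $U\subseteq\Spec R$ be an open set whose complement has codimension at least $2$, for example the regular locus. Then
\[
|\pie(U)|\le 1/s(R),
\]
and $|\pie(U)|$ is prime to $p$.
\end{thmD}

When $s(R)=0$ the two bounds are vacuous. By Theorem B this happens whenever $R$ is not weakly BCM-regular.

The hard part of the original proof is Theorem C. In the quasi-\'etale case, \cite{CLMST} reduces modulo $(p^{1/p^\infty})$, proves that the resulting extension is uniformly almost free, lifts approximate bases, and estimates the errors. The ramified covers needed for the class group require a second argument, with tilting and with parameters adapted to the cover. Both arguments use the equality $\lambda(T_R/\m_AT_R)=\rk_AR$, which is derived from an isogeny theorem for perfectoidization and a computation of Koszul Euler characteristics.

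We replace all of these steps by the \emph{rank formula}
\[
\lambda(T_S\otimes_{T_R}N)=r\cdot\lambda(N)
\]
of Theorem \ref{thm.rank}. To prove it, take a Galois extension $L$ of $A$ that splits both $R$ and $S$. Base change from $\Ai$ to $T_L$ multiplies every normalized length by one constant $0<c<\infty$, because finitely presented modules are filtered by the modules $\Ai/(\ux^{1/p^n})$. After this base change, $T_R$ and $T_S$ are almost products of copies of $T_L$, indexed by their embeddings in $L$. Each embedding of $R$ has $r$ extensions to $S$, and $c$ cancels. The argument does not require $S$ to be normal or a domain, so a single graded cover suffices for the class group.

As in \cite{CLMST}, we take as known the almost purity theorem of Bhatt--Scholze, the basic properties of normalized length, and the existence of perfectoid big Cohen--Macaulay algebras. The second half of Theorem B also uses a domination theorem of Ma--Schwede. No result of \cite{CLMST} is used.

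The outline of the proof of Theorem D is that of \cite{CRST,CLMST}, and the hypotheses on $\Phi$ and the use of cyclic covers come from \cite{CR}. The almost decomposition of a Galois base change appears in \cite[Section 5]{CLMST}, where it is used to compare purity conditions. The new point here is to combine it with Lemma \ref{lem.scaling} in order to compute lengths. Sections \ref{sec.signature} and \ref{sec.BCM} streamline arguments of \cite{CLMST}, \cite{BIM} and Gabber \cite{Gab}.

The closest later work is that of Cai, Fayolle, Ma, Schwede, Smirnov, Tucker and Waldron \cite{Pairs}. Their Theorem E is a transformation rule for divisor pairs on normal domains, with no restriction on $\ux$, so we claim no priority for removing that restriction. Their treatment builds on \cite{CLMST} and also involves tilts \cite[Lemma 8.4]{Pairs}; we have not compared its details with ours. We do not treat signatures of pairs, or Theorems F and G of \cite{CLMST}.

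\section{Preliminaries}

\begin{notation}\label{not.setup}
Let $k$ be a perfect field of characteristic $p$, let $A=W(k)[[x_2,\dots,x_d]]$ have fraction field $K$, and put $x_1=p$. The ring $A_n=A[x_1^{1/p^n},\dots,x_d^{1/p^n}]$ is regular local, with maximal ideal $\m_n=(\ux^{1/p^n})$, and is free of rank $p^{nd}$ over $A$. The $p$-adic completion $\Ai$ of $\bigcup A_n$ is perfectoid. The functor $\Ai\otimes_{A_n}-$ is exact on $p^\infty$-torsion modules.

A module is \emph{$\m_A$-torsion} if each element is killed by a power of $\m_A$. We write $M_K=M\otimes_AK$. An \emph{order} is a finite, reduced, torsion-free $A$-algebra.
\end{notation}

\subsection{Split maps and trace}
Let $(R,\m)$ be a Noetherian complete local ring. We write $E_R$ for the injective hull of $R/\m$ and $\eta_R$ for a generator of its socle. For any $R$-module $M$ we have $\Hom_R(M\otimes_RE_R,E_R)=\Hom_R(M,R)$, and therefore
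\begin{equation}\label{eq.split}
R\xrightarrow{1\mapsto z}M\text{ splits}\quad\Longleftrightarrow\quad z\otimes\eta_R\ne0\text{ in }M\otimes_RE_R.
\end{equation}

Let $(R,\m)\subseteq(S,\n)$ be a finite extension of complete normal local domains that is quasi-\'etale, that is, \'etale in codimension one. Then
\begin{equation}\label{eq.trace}
\Hom_R(S,R)=S\cdot\Tr\qquad\text{and}\qquad\Tr(\n)\subseteq\m.
\end{equation}
The first is an equality of reflexive modules that holds in codimension one. The second holds because all conjugates of an element of $\n$ lie in the maximal ideal of the local ring $R^+$.

\subsection{Normalized length}
Normalized length assigns a value $\lambda(N)\in[0,\infty]$ to each $\m_A$-torsion $\Ai$-module $N$. It has the following properties; see \cite[Appendix 2]{Fal}, \cite[Section 2]{Shi} or \cite[Theorem 14.5.75]{GR2}.
\begin{enumerate}[(L1)]
\item If $M$ is an $A_n$-module of finite length, then $\lambda(\Ai\otimes_{A_n}M)=p^{-nd}\ell(M)$. Every finitely presented $N$ has this form.
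\item $\lambda$ is additive on short exact sequences.
\item If $N$ is a directed union of submodules $N_i$, then $\lambda(N)=\sup\lambda(N_i)$. If $N=\varinjlim N_i$ with surjective transition maps and $\lambda(N_i)<\infty$, then $\lambda(N)=\inf\lambda(N_i)$.
\end{enumerate}

The inclusions $A_n\subseteq A_{n+1}$ induce injections of associated graded rings. Hence the functions $p^{-n}\operatorname{ord}_{\m_n}$ glue to a valuation $v$ on $\bigcup A_n$. Extend $v$ to an algebraic closure of the fraction field, and let $V$ be the valuation ring of its completion. Then $V$ is a perfectoid $\Ai$-algebra, which defines $v$ on $\Ai$.

For an ideal $I\subseteq\Ai$ put $v(I)=\inf_{f\in I}v(f)$. Since $\m_m^{dp^{m-n}}\subseteq\m_nA_m$ for $m\geq n$, an element of value at least $d/p^n$ lies in $\m_n\Ai$. Thus
\begin{equation}\label{eq.v}
v(I)>0\quad\Longrightarrow\quad I\subseteq\m_n\Ai\text{ for some }n.
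\end{equation}

We call an $\Ai$-module \emph{null} if $v(\Ann u)=0$ for each of its elements $u$. Null modules are closed under submodules, quotients, extensions and direct sums. Hence they are closed under filtered colimits, and any tensor product or $\Tor$ with a null module is null. One direction of the next lemma is \cite[Proposition 2.15]{Shi}.

\begin{lemma}\label{lem.null}
An $\m_A$-torsion $\Ai$-module $N$ is null if and only if $\lambda(N)=0$.
\end{lemma}
\begin{proof}
Both conditions can be tested on cyclic submodules, so let $N=\Ai/I$. If $v(I)>0$, then $\lambda(N)\ge p^{-nd}$ for some $n$ by \eqref{eq.v}.

Suppose $v(I)=0$. Filtering $N$ by the powers of $\m_A$, we may assume $\m_A\subseteq I$. Then $I$ contains nonzero elements $f\in\bigcup A_n$ of arbitrarily small value. Say $f\in A_n$, and put $q=p^n$. The associated graded ring of $A_n/(\ux,f)$ is a quotient of
\[
k[X_1,\dots,X_d]/(X_1^q,\dots,X_d^q,f^*),
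\]
where $f^*$ is a nonzero form of degree $qv(f)$. Let $X^a$ be the leading monomial of $f^*$ for some monomial order. The displayed ring is spanned by the monomials $X^b$ with all $b_i<q$ and some $b_i<a_i$. There are at most $\sum a_iq^{d-1}=q^dv(f)$ of these. Hence $\lambda(N)\le v(f)$.
\end{proof}

We use this lemma freely from now on.

\subsection{Perfectoidization and almost purity}
We need three standard facts.
\begin{enumerate}[(P1)]
\item A finite, finitely presented algebra $Q$ over a perfectoid ring has a universal map $Q\to Q_\perfd$ to a perfectoid ring \cite[Corollary 8.14, Theorem 10.11]{BS}.
\item Perfectoid rings are reduced and $p$-adically complete. They are stable under products, direct factors, and completion along finitely generated ideals containing $p$. Up to $p$-adic completion, they are stable under localization, tensor product over a perfectoid ring, and quotient by an ideal $(g^{1/p^\infty})$. See \cite[Example 3.8]{BIM} and \cite[2.1.3, Proposition 2.1.11]{CS}.
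\item For a perfectoid $\Ai$-algebra $P$, the $p^n$-th power map $P/p^{1/p^n}\to P/p$ is an isomorphism \cite[Lemma 3.10]{BMS}.
\end{enumerate}

For an element $g$ of a perfectoid ring $P$, almost mathematics is taken with respect to the ideal $\ker(P\to(P/g)_\perfd)$, whose image in each $P/p^n$ is idempotent \cite[Section 10]{BS}.

\begin{theorem}[Almost purity, {\cite[Theorem 10.9]{BS}}]\label{thm.purity}
Let $P$ be perfectoid and $g\in P$. Let $Q$ be a finite, finitely presented $P$-algebra with $Q[1/g]$ \'etale over $P[1/g]$. Then $Q_\perfd/p^n$ is an almost finitely generated, almost projective $P/p^n$-module for every $n$. If $P[1/g]=Q[1/g]$, then $P\to Q_\perfd$ is an almost isomorphism.
\end{theorem}

The last assertion is the Galois case of the cited theorem, for the trivial group.

For $0\ne g\in A$ put $J_g=\ker(\Ai\to(\Ai/g)_\perfd)$. Idempotence gives $v(J_g)\ge\min\{2v(J_g),n\}$ for every $n$, and $v(J_g)\le v(g)<\infty$. Therefore
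\begin{equation}\label{eq.J}
v(J_g)=0.
\end{equation}
A $g$-almost zero module over a perfectoid $\Ai$-algebra is killed by $J_g$, so it is null.

For any finite $A$-algebra $R$ put $T_R=(R\otimes_A\Ai)_\perfd$. A map from $T_R$ to a perfectoid ring is a pair of maps from $R$ and from $\Ai$ that agree on $A$. It follows that $T_A=\Ai$ and
\begin{equation}\label{eq.T}
T_{R\times S}=T_R\times T_S,\qquad T_{R\otimes_AS}=(T_R\otimes_{\Ai}T_S)^{\wedge p},
\end{equation}
and that $T_S=(T_R\otimes_RS)_\perfd$ for a map $R\to S$. Almost purity enters our proofs only through the next corollary.

\begin{corollary}\label{cor.purity}
Let $R\to S$ be a map of finite $A$-algebras with $R_K$ and $S_K$ reduced. Let $N$ be a $p^\infty$-torsion $T_R$-module.
\begin{enumerate}[(a)]
\item For any submodule $N'\subseteq N$, the map $T_S\otimes_{T_R}N'\to T_S\otimes_{T_R}N$ has null kernel.
\item If $R_K=S_K$, then $N\to T_S\otimes_{T_R}N$ has null kernel and cokernel.
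\item There is $\epsilon\in\Ai$ with $v(\epsilon)<1$ such that $\epsilon\cdot(T_R/p)$ lies in a finitely generated $\Ai$-submodule of $T_R/p$.
\end{enumerate}
\end{corollary}
\begin{proof}
As $K$ has characteristic zero, $A\to R\to S$ become \'etale after inverting some $0\ne g\in A$. In case (b) we choose $g$ with $R[1/g]=S[1/g]$. Apply Theorem \ref{thm.purity} to $T_R\to T_R\otimes_RS$. This gives (b). It gives (a) when $p^nN=0$, since almost projective modules are almost flat, and the general case follows by taking a colimit. For (c), apply the theorem to $\Ai\to\Ai\otimes_AR$ and use \eqref{eq.J}.
\end{proof}

\subsection{Big Cohen--Macaulay algebras}
Let $(R,\m)$ be an order that is a domain, and fix compatible $p$-power roots of the $x_i$ in $R^+$. A \emph{BCM algebra} is a perfectoid $R^+$-algebra $B$ on which $\ux$ is a regular sequence, with $B\ne\m_AB$. Such algebras exist \cite{And}; see also \cite[Section 4]{MS}.

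If one system of parameters is a regular sequence on an algebra, then every system of parameters is a regular sequence on its $\m$-adic completion \cite[Corollary 8.5.3]{BH}. By (P2), the notions below therefore do not change if one asks that some, or all, systems of parameters be regular on $B$. A BCM algebra is an $\Ai$-algebra, hence a $T_S$-algebra for every order $S\subseteq R^+$.

\begin{lemma}\label{lem.pure}
If $B$ is a BCM algebra and $N$ is an $\m_A$-torsion $\Ai$-module, then $N\to B\otimes_{\Ai}N$ is injective.
\end{lemma}
\begin{proof}
The sequence $\ux^{1/p^n}$ is regular on $B$, so $\Tor_1^{A_n}(B,k)=0$ and $B\otimes_{A_n}k\ne0$. Thus $B\otimes_{A_n}-$ is exact and faithful on modules $M$ of finite length, and $M\to B\otimes_{A_n}M$ is injective for these. Passing to colimits gives the claim first for finitely presented $N$, and then for all $N$.
\end{proof}

The ring $R$ is \emph{weakly BCM-regular} if $R\to B$ splits for every BCM algebra $B$. Suppose that $R$ is normal, $\Delta\ge0$, and $K_R+\Delta$ is $\mathbb Q$-Cartier. The inclusion $R(K_R)\subseteq R^+(K_R+\Delta)\cong R^+$ induces an $R$-linear map
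\[
\psi\colon E_R=H^d_\m(R(K_R))\to H^d_\m(R^+).
\]
The pair $(R,\Delta)$ is \emph{BCM-regular} if $E_R\to H^d_\m(R^+)\to H^d_\m(B)$ is injective for every BCM algebra $B$ \cite{MS,CLMST}.

\section{Normalized length under finite maps}\label{sec.rank}

This section proves the rank formula. Its two ingredients are a decomposition over a splitting field (Lemma \ref{lem.split}) and the fact that passing to that field only rescales length (Lemma \ref{lem.scaling}).

Let $L$ be the normalization of $A$ in a finite Galois extension of $K$. For an order $R$, let $X_R$ be the set of $A$-algebra maps $R\to L$. We say that $L$ \emph{splits} $R$ if $|X_R|=\rk_AR$. Any finite set of orders is split by some $L$. For $\sigma\in X_R$, a $T_L$-algebra $B$ and a $T_R$-module $N$, we write $B\otimes_\sigma N$ for the base change of $N$ along $T_R\xrightarrow{\sigma}T_L\to B$.

\begin{lemma}\label{lem.split}
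Suppose $L$ splits $R$. For every $T_L$-algebra $B$ and every $p^\infty$-torsion $T_R$-module $N$, the natural map
\[
B\otimes_{\Ai}N\longrightarrow\bigoplus_{\sigma\in X_R}B\otimes_\sigma N
\]
has null kernel and cokernel.
\end{lemma}
\begin{proof}
The map $L\otimes_AR\to\prod_{\sigma}L$ given by $y\otimes z\mapsto(y\,\sigma(z))_\sigma$ is an isomorphism over $K$. By \eqref{eq.T}, $B\otimes_{\Ai}N$ is a $p^\infty$-torsion $T_{L\otimes_AR}$-module, and its base change to $T_{\prod L}=\prod_\sigma T_L$ is the direct sum above. Apply Corollary \ref{cor.purity}(b).
\end{proof}

\begin{lemma}\label{lem.scaling}
There is a constant $0<c<\infty$ such that $\lambda(T_L\otimes_{\Ai}N)=c\cdot\lambda(N)$ for every $\m_A$-torsion $\Ai$-module $N$.
\end{lemma}
\begin{proof}
Put $\mu(N)=\lambda(T_L\otimes_{\Ai}N)$. This function is additive by Corollary \ref{cor.purity}(a). Put $\bar A=\Ai/\m_A\Ai$ and $c=\mu(\bar A)$. A composition series of $A_n/\m_AA_n$ gives
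\begin{equation}\label{eq.c}
c=p^{nd}\cdot\mu(\Ai/\m_n\Ai)\qquad\text{for all }n.
\end{equation}

We first show $c>0$. The inclusion $A\subseteq V$ extends to $L$, so there is an $\Ai$-algebra map $T_L\to V$. Hence every element of $\Ai$ that lies in $\m_AT_L$ has value at least $1$, and $T_L/\m_AT_L$ is not null.

Next we show $c<\infty$. Take $\epsilon$ as in Corollary \ref{cor.purity}(c) for the order $L$. By part (a) of that corollary,
\[
\mu(\epsilon\bar A)=\lambda\big(\epsilon\cdot(T_L/\m_AT_L)\big).
\]
This is finite, because the module on the right lies in a finitely generated one. The annihilator of $\epsilon\bar A$ has value at least $1-v(\epsilon)>0$. By \eqref{eq.v}, $\epsilon\bar A$ surjects onto some $\Ai/\m_n\Ai$. Now \eqref{eq.c} gives $c<\infty$.

A finitely presented $N$ has a finite filtration by copies of one $\Ai/\m_n\Ai$. So $\mu(N)=c\lambda(N)$ for such $N$, by \eqref{eq.c} and (L1). A finitely generated $N$ is a colimit of finitely presented $\m_A$-torsion modules along surjections. Tensoring with $T_L$ preserves this description, so the equality persists by (L3).

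Finally, write any $N$ as the union of its finitely generated submodules $N_i$. Then $T_L\otimes N$ is the union of the images of the $T_L\otimes N_i$. These images have length $\mu(N_i)$ by Corollary \ref{cor.purity}(a), and we conclude by (L3).
\end{proof}

\begin{theorem}[Rank formula]\label{thm.rank}
Let $R\to S$ be a map of orders with $S_K$ free of rank $r\geq 1$ over $R_K$. For every $\m_A$-torsion $T_R$-module $N$,
\[
\lambda(T_S\otimes_{T_R}N)=r\cdot\lambda(N).
\]
In particular $\lambda(T_R/\m_nT_R)=p^{-nd}\rk_AR$ for all $n\ge0$.
\end{theorem}
\begin{proof}
Choose $L$ splitting $R$ and $S$. Lemmas \ref{lem.split} and \ref{lem.scaling}, applied to $R$ and to $S$, give
\[
c\cdot\lambda(N)=\sum_{\sigma\in X_R}\lambda(T_L\otimes_\sigma N),\qquad
c\cdot\lambda(T_S\otimes_{T_R}N)=\sum_{\tau\in X_S}\lambda(T_L\otimes_{\tau|_R}N).
\]
Each $\sigma\in X_R$ has exactly $r$ extensions $\tau\in X_S$. So the second sum is $r$ times the first, and we may divide by $c$. The last assertion is the case of $A\to R$ and $N=\Ai/\m_n\Ai$.
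\end{proof}

\section{Bounds for the signature and the Hilbert--Kunz multiplicity}\label{sec.signature}

Here we prove Theorem A. Only Proposition \ref{prop.bound} is needed for Theorem D.

Let $(R,\m)$ be a local order with residue field $k$, and define $s(R)$ and $e(R)$ as in the introduction. Write $T=T_R$ and $\rho=\rk_AR$. Let $T\eta_R$ be the $T$-submodule of $T\otimes_RE_R$ generated by $1\otimes\eta_R$. By \eqref{eq.split},
\begin{equation}\label{eq.s}
s(R)=\lambda(T\eta_R).
\end{equation}

For a local order whose residue field $k'$ is larger than $k$, the invariants are computed over $A'=W(k')[[x_2,\dots,x_d]]$. This does not change $T$, since $A'_\infty=A'\otimes_A\Ai$. It divides normalized length by $[k':k]$: this is clear for finitely presented modules, and follows in general from (L3).

\begin{proposition}\label{prop.bound}
Let $b=\ell(R/\m_AR)$. Then $s(R)\le e(R)$ and
\[
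e(R)+(b-1)s(R)\le\rho\le b.
\]
In particular $s(R)\le1$.
\end{proposition}
\begin{proof}
Nakayama's lemma gives $\rho\le b$. Choose a composition series $\m_AR=I_0\subset\dots\subset I_b=R$ with $I_j=I_{j-1}+(y_j)$. Then $I_jT/I_{j-1}T\cong T/(I_{j-1}T:y_j)$.

The colon ideal lies in $I_\infty$. Indeed, if $zy_j\in I_{j-1}T$ and an $R$-linear map $T\to R$ sent $z$ to $1$, we would get $y_j\in I_{j-1}$. So each of the $b$ factors has length at least $s(R)$, and the last has length $e(R)$. Their lengths add up to $\rho$ by Theorem \ref{thm.rank}.
\end{proof}

\subsection{Regular rings}
The last step of the next proof follows \cite[Theorem 5.2]{BIM}.

\begin{theorem}\label{thm.regular}
We have $e(R)\ge1$, and the following are equivalent:
\begin{enumerate}[(a)]
\item $R$ is regular;
\item $s(R)=1$;
\item $e(R)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $R=A^a\oplus M$ as an $A$-module, where $M$ has no free summand. Then $I=\m_AA^a\oplus M$ is the set of elements that every $A$-linear map $R\to A$ sends into $\m_A$. So $I$ is an ideal, of colength $a\le\rho$. By \eqref{eq.split} for $A$, the module $IT/\m_AT$ lies in the kernel of $T\otimes_Ak\to T\otimes_AE_A$. This kernel is null by Corollary \ref{cor.purity}(a). Therefore
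\[
\rho=\lambda(T/IT)\le a\cdot e(R).
\]
Thus $e(R)\ge1$. If $e(R)=1$, then $a=\rho$, so $M=0$ and $R$ is Cohen--Macaulay. Proposition \ref{prop.bound} now gives (b)$\Rightarrow$(c).

For the other implications we may assume that $R$ is Cohen--Macaulay, so that $b=\rho$. We claim that for all $i$ and $n$,
\begin{equation}\label{eq.regseq}
x_i^{1/p^n}\text{ has null kernel on }T/(x_1^{1/p^n},\dots,x_{i-1}^{1/p^n})T.
\end{equation}
For $i>1$ this is Corollary \ref{cor.purity}(a). For $i=1$, an element of the reduced ring $T$ that is killed by $p$ is killed by every $p^{1/p^m}$. It follows that $\Tor_i^R(T,R/\m_AR)=H_i(\ux;T)$ is null for $i>0$. Note also that if $\Tor^R_i(T,k)$ is null, then $\Tor_i^R(T,-)$ is null on all $\m$-torsion modules.

(a)$\Rightarrow$(b). Embed $k$ in $R/\m_AR$. For $i>0$, the long exact sequence shows that $\Tor_i^R(T,k)$ is null if $\Tor_{i+1}^R(T,k)$ is. These modules vanish for $i>d$, so $\Tor_1^R(T,k)$ is null. Hence $\lambda(T\otimes_R-)$ is additive on modules of finite length, which gives $\rho=b\cdot e(R)$ and $e(R)=1$. Moreover $T\otimes_Rk\to T\otimes_RE_R$ has null kernel, so $s(R)=e(R)=1$.

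(c)$\Rightarrow$(a). Consider $0\to\m/\m_AR\to R/\m_AR\to k\to0$. The module $T\otimes_R(\m/\m_AR)$ has length at most $(b-1)e(R)=\rho-1$. Its image in $T/\m_AT$ has length exactly $\rho-1$. So $\Tor_1^R(T,k)$ is null. By induction, the same sequence shows that $\Tor_i^R(T,k)$ is null for every $i>0$.

Choose $n$ with $\m^{p^n}\subseteq\m_AR$, and put $Q=T/\m_nT$. Dividing $T$ by the $d$ generators of $\m_n$ one at a time and using \eqref{eq.regseq}, we see that $\Tor_{d+1}^R(Q,k)$ is null. On the other hand, (P3) gives $\m T\subseteq\m_nT$. Hence $\Tor_{d+1}^R(Q,k)\cong Q^{\oplus\beta}$, where $\beta=\dim_k\Tor_{d+1}^R(k,k)$. Since $\lambda(Q)>0$ by Theorem \ref{thm.rank}, we get $\beta=0$, and $R$ is regular.
\end{proof}

\section{Positivity of the signature}\label{sec.BCM}

This section proves Theorem B. Throughout, $R$ is an order that is a domain with residue field $k$, and $E=E_R$, $\eta=\eta_R$. The first proof uses Gabber's construction \cite{Gab}. Because the elements we invert lie in $\Ai$, Lemma \ref{lem.pure} shows at once that the resulting algebra is nontrivial.

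\begin{proposition}\label{prop.positive}
If $(R,\Delta)$ is BCM-regular, then $s(R)>0$.
\end{proposition}
\begin{proof}
Suppose $s(R)=0$. By \eqref{eq.s} there are $f_j\in\Ai$ with $v(f_j)\to0$ and $f_j\otimes\eta=0$ in $T_R\otimes_RE$. Let $B$ be a BCM algebra. Let $\xi=[z/(x_1\cdots x_d)^t]$ be the image of $\psi(\eta)$ in $H^d_\m(B)$.

The map $\psi$ extends to a $T_R$-linear map $T_R\otimes_RE\to H^d_\m(B)$, so $f_j\xi=0$. As $\ux$ is regular on $B$, this means $f_jz\in(x_1^t,\dots,x_d^t)B$ for all $j$.

Put $f=(f_j)_j$ and $B'=(\prod_jB)[1/f]$, a $B$-algebra via the diagonal. Then $z\in(x_1^t,\dots,x_d^t)B'$. We claim $B'\ne\m_AB'$. Otherwise there is an $m$ with $f_j^m\in\m_AB$ for all $j$. Lemma \ref{lem.pure} then gives $f_j^m\in\m_A\Ai$, so $mv(f_j)\ge1$ for all $j$, which is false.

Products and localizations preserve the injectivity conditions of a regular sequence, so $\ux$ is regular on $B'$. By (P2), the $\m$-adic completion of $B'$ is a BCM algebra. The image of $\psi(\eta)$ in its local cohomology is zero, contradicting BCM-regularity.
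\end{proof}

For the converse we use the domination theorem \cite[Theorem 4.9]{MS}: for any set of BCM algebras, there is one BCM algebra that receives an $R^+$-algebra map from each of them.

\begin{proposition}\label{prop.converse}
If $s(R)>0$ and $0\ne g\in R^+$, then there is an $n$ such that $R\xrightarrow{1\mapsto g^{1/p^n}}B$ splits for every BCM algebra $B$.
\end{proposition}
\begin{proof}
We may replace $g$ by a nonzero multiple in $A$. Suppose that for each $n$ there is a BCM algebra $B_n$ with $g^{1/p^n}\otimes\eta=0$ in $B_n\otimes_RE$. Choose $L\subseteq R^+$ splitting $R$, and put $N=T_R\otimes_RE$.

Extend each $\sigma\in X_R$ to an automorphism $\tilde\sigma$ of $R^+$. Let $B_{n,\sigma}$ be $B_n$ with its $R^+$-algebra structure precomposed with $\tilde\sigma^{-1}$. This is again a BCM algebra. Since $\tilde\sigma$ changes $g^{1/p^n}$ only by a root of unity, $g^{1/p^n}\otimes\eta=0$ in $B_{n,\sigma}\otimes_{\sigma,R}E$. Let $B$ dominate all the $B_{n,\sigma}$. Then $(g^{1/p^\infty})$ kills $1\otimes\eta$ in $B\otimes_{\sigma,R}E=B\otimes_\sigma N$ for every $\sigma$.

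The $p$-adic completion of $B/(g^{1/p^\infty})$ is a perfectoid $\Ai/g$-algebra. Hence $J_gB\subseteq(g^{1/p^\infty})B+pB$. As $p\eta=0$, the ideal $J_g$ kills $1\otimes\eta$ in every $B\otimes_\sigma N$.

By Lemmas \ref{lem.split} and \ref{lem.pure}, the map $N\to\bigoplus_\sigma B\otimes_\sigma N$ has null kernel. So the annihilator of $1\otimes\eta\in N$ in $\Ai$ has value zero, by \eqref{eq.J}. Thus $T_R\eta$ is null and $s(R)=0$, a contradiction.
\end{proof}

\section{The transformation rule}\label{sec.transformation}

We now deduce Theorem C from the rank formula. Keep $R$, $E$ and $\eta$ as in Section \ref{sec.BCM}. For an order $S\supseteq R$, let $T_S\eta$ be the $T_S$-submodule of $T_S\otimes_RE$ generated by $1\otimes\eta$.

\begin{proposition}\label{prop.splinter}
If $S\supseteq R$ is an order of generic rank $r$ over $R$, then $\lambda(T_S\eta)=r\cdot s(R)$. If $s(R)>0$, then $R\to S$ splits for every such $S$, and $R$ is normal.
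\end{proposition}
\begin{proof}
The module $T_S\eta$ is the image of
\[
T_S\otimes_{T_R}T_R\eta\longrightarrow T_S\otimes_{T_R}(T_R\otimes_RE).
\]
This map has null kernel by Corollary \ref{cor.purity}(a). Its source has length $r\cdot s(R)$ by Theorem \ref{thm.rank}.

If this number is positive, then $1\otimes\eta\ne0$ in $S\otimes_RE$, so $R\to S$ splits by \eqref{eq.split}. When $S$ is the normalization of $R$, the complementary summand is torsion-free of rank zero, so $S=R$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The assertion about the trace is \eqref{eq.trace}. Since $S$ is torsion-free, $\Hom_R(S,R)$ is a faithful $S$-module, so $\Phi$ generates it freely. Since $R\to S$ splits, $\Phi$ is surjective. As $E$ is injective, we obtain $S$-linear isomorphisms
\[
S\otimes_RE\cong\Hom_R(\Hom_R(S,R),E)\cong\Hom_R(S,E)=E_S.
\]
They send $1\otimes\eta$ to the map $y\mapsto\Phi(y)\eta$. This map is nonzero, and it is killed by $\n$ because $\Phi(\n)\subseteq\m$. So we may take $\eta_S=1\otimes\eta$, and then $T_S\eta_S=T_S\eta$. By \eqref{eq.s} and the remark after it, this module has length $[S/\n:k]\cdot s(S)$. By Proposition \ref{prop.splinter} it has length $r\cdot s(R)$.
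\end{proof}

\section{Applications}\label{sec.applications}

We finish by proving Theorem D. By Proposition \ref{prop.positive}, BCM-regularity implies $s(R)>0$, so we assume only the latter. By Proposition \ref{prop.splinter}, $R$ is normal and splits from every order containing it. Theorem C and Proposition \ref{prop.bound} then give
\begin{equation}\label{eq.degree}
r\le 1/s(R)
\end{equation}
for each local order $(S,\n)\supseteq R$ of generic rank $r$ that has residue field $k$ and admits a generator $\Phi$ of $\Hom_R(S,R)$ with $\Phi(\n)\subseteq\m$. It remains to construct such orders.

\begin{proof}[Proof of Theorem D for the fundamental group]
Let $U'\to U$ be a connected finite \'etale cover of degree $r$. Let $S$ be the normalization of $R$ in the function field of $U'$. Then $S$ is finite and quasi-\'etale over $R$. It is local because $R$ is complete, and its residue field is $k$ because $k$ is algebraically closed.

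By \eqref{eq.trace} and \eqref{eq.degree}, $r\le1/s(R)$. So every finite quotient of the profinite group $\pie(U)$ has order at most $1/s(R)$, and the same bound holds for the group itself.

The trace is surjective, since it generates $\Hom_R(S,R)$ and $R\to S$ splits. As $S=R+\n$, we get $R=\Tr(S)\subseteq rR+\m$. Hence $p\nmid r$.
\end{proof}

\begin{proof}[Proof of Theorem D for the class group]
It suffices to bound the order of each finite subgroup $H\subseteq\Cl(R)$. Write $H$ as a direct sum of cyclic groups of orders $n_1,\dots,n_m$, generated by the classes of divisors $D_1,\dots,D_m$. Let $F$ be the fraction field of $R$, and choose $f_i\in F$ with $n_iD_i=\operatorname{div}f_i$. The algebra
\[
F'=F[t_1,\dots,t_m]/(t_1^{n_1}-f_1,\dots,t_m^{n_m}-f_m)
\]
is $H$-graded of degree $|H|$. It is reduced, since $F$ has characteristic zero.

For $a\in\mathbb Z^m$, the submodule $R(\sum a_iD_i)\,t^a\subseteq F'$ depends only on the class $h\in H$ of $\sum a_iD_i$. Call it $S_h$. Then $S=\bigoplus_{h\in H}S_h$ is an order of generic rank $|H|$ over $S_0=R$. Multiplication identifies $S_{-h}$ with $\Hom_R(S_h,R)$. Hence the projection $\Phi\colon S\to S_0$ generates $\Hom_R(S,R)$.

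For $h\ne0$ the module $S_h$ is not invertible, so $S_hS_{-h}\subseteq\m$. It follows that $\n=\m\oplus\bigoplus_{h\ne0}S_h$ is an ideal with $S/\n=k$. Each $y\in S_h$ with $h\ne0$ satisfies $y^{|H|}\in S_hS_{-h}\subseteq\m$. So $\n=\sqrt{\m S}$, and $S$ is local. Finally $\Phi(\n)=\m$, and \eqref{eq.degree} gives $|H|\le1/s(R)$.
\end{proof}

\end{document}
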